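\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\hG}{\widehat G}
\newcommand{\bG}{\overline G}
\newcommand{\hGa}{\widehat\Gamma}
\newcommand{\bGa}{\overline\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Invariable generation and congruence subgroups]
{Invariable generation, representation growth and the congruence subgroup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be an $S$-arithmetic subgroup of a simply connected simple group over a global field of odd characteristic. Under the customary hypothesis on normal subgroups of the group of rational points, we show that the congruence subgroup property can be recognized from the profinite completion of $\Gamma$. It is equivalent to polynomial representation growth, as Lubotzky and Martin conjectured. It is also equivalent to uniform bounds on abelian quotients, and on invariable generation of powers of simple groups, for open normal subgroups.
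\end{abstract}

\maketitle

\section{Introduction}

Invariable generation originates in Dixon's work \cite{Di} on determining Galois groups. Kantor, Lubotzky and Shalev \cite{KLS1} proved that two elements suffice to generate any nonabelian finite simple group invariably (see also \cite{GM}), and they used the number of conjugacy classes to study direct powers of such groups. In a sequel \cite{KLS2} they deduced that the profinite completion of an arithmetic group with the congruence subgroup property is invariably generated by a finite set, and they asked about the converse.

Behind that question lies a more basic one. Over number fields the congruence subgroup property has several characterizations that refer only to the abstract group \cite{PlR,Lu2,LM}. As \cite{KLS2} points out, none was known in positive characteristic. We give two. The following notions are needed.

\medskip
\noindent{\bf Definition.} Let $H$ be a finite or profinite group.
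\begin{itemize}
\item[(a)] A subset $X$ {\em invariably generates} $H$ if no proper closed subgroup contains a conjugate of every element of $X$.
\item[(b)] $d_I(H)$ is the least size of such a subset, and $H$ is {\em FIG} if $d_I(H)$ is finite.
\item[(c)] $R_n(H)$ is the number of continuous irreducible complex characters of $H$ of degree at most $n$.
\end{itemize}
\medskip

Throughout, $K$ is a global field of characteristic $p>0$, and $G\le\GL_d$ is a connected, simply connected, absolutely almost simple $K$-group. Let $S$ be a finite nonempty set of places, with $G$ isotropic over $K_v$ for each $v\in S$, and let $\Gamma=G(O_S)$. The {\em congruence kernel} $C$ is the kernel of the map from the profinite completion $\hGa$ onto the congruence completion $\bGa$. We say that $\Gamma$ has the {\em congruence subgroup property} (CSP) if $C$ is finite.

Let $\cA$ be the finite set of places at which $G$ is anisotropic, and put $G_\cA=\prod_{v\in\cA}G(K_v)$. The usual hypothesis in the congruence subgroup problem is
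\begin{itemize}
\item[(MP)] every normal subgroup of finite index in $G(K)$ is the preimage of an open normal subgroup of $G_\cA$.
\end{itemize}
This is part of the Margulis--Platonov conjecture. It is known when $G$ is $K$-isotropic or of inner type $A$; see the survey \cite{PR2}.

\begin{theorem}\label{main}
Assume that $p$ is odd and that {\rm(MP)} holds. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Gamma$ has the CSP.
\item[\rm(b)] There is a constant $c$ such that $R_n(\hGa)\le cn^c$ for all $n$.
\item[\rm(c)] There is a constant $c$ such that, for every open normal subgroup $\Lambda$ of $\hGa$, each finite abelian quotient of $\Lambda$ has order at most $c|\hGa:\Lambda|^c$, and each quotient $T^N$ of $\Lambda$, with $T$ a nonabelian finite simple group, satisfies $d_I(T^N)\le c$.
\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) is due to Lubotzky and Martin \cite{LM}. They proved the converse over number fields, conjectured it in positive characteristic, and obtained partial results there. Theorem~\ref{main} proves their conjecture.

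Both (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) come from the next result, in which $p=2$ is allowed. Here $\hG$ is the completion of $G(K)$ in which $\hGa$ is an open subgroup.

\begin{theorem}\label{large quotients}
Assume {\rm(MP)}, and suppose that $C$ is not central in $\hG$. Then there are a finite simple group $T$, a constant $c$, and open normal subgroups $\Lambda_1,\Lambda_2,\dots$ of $\hGa$ such that
$$|\hGa:\Lambda_r|\le c^r,\qquad \Lambda_r\text{ maps onto }T^{N_r},\qquad N_r/r\to\infty.$$
If $T$ is nonabelian then $N_r\ge p^r/c$.
\end{theorem}

Passing to a section of $C$ that is a power of a simple group is a device of Rapinchuk, used in \cite{PlR,Lu2,LM}. The hard case is $|T|=p$. A congruence quotient of level $\mathfrak p^r$ has a faithful $\F_p$-module of dimension $O(r)$, so counting vectors gives only a linear lower bound for $N_r$. Such a bound is compatible with (b). The new ingredient is Lemma~\ref{doubling}, which uses zero divisors in the group algebra of a root subgroup to double any linear bound.

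We do not settle the FIG question of \cite{KLS2} in full. We do answer it in the following cases.

\begin{theorem}\label{FIG}
Assume that $p$ is odd, and that either $G$ is $K$-isotropic or $\sum_{v\in S}\mathrm{rank}_{K_v}G=1$. Then $\hGa$ is FIG if and only if $\Gamma$ has the CSP.
\end{theorem}

This leaves the anisotropic groups of higher $S$-rank, for which the CSP itself is not known in general. Theorem~\ref{main} gives criteria for those groups but does not decide whether they hold. Invariable generation of the discrete group is a different matter: by \cite{GeM} it is not implied by the CSP.

Section~\ref{prelim} collects the results we quote and proves three lemmas. Sections~\ref{sec large}, \ref{sec main} and \ref{sec FIG} prove Theorems~\ref{large quotients}, \ref{main} and \ref{FIG}, in that order.

\section{Preliminary results}\label{prelim}

Homomorphisms and quotients of topological groups are assumed to be continuous. For the standard exact sequence
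$$1\to C\to\hG\stackrel{\pi}{\to}\bG\to1$$
see \cite{PR2}. Here $\bG$ is the $S$-congruence completion of $G(K)$, the map $\pi$ is open, and $G(K)$ is dense in $\hG$. We will use the following facts.

\begin{itemize}
\item[(F1)] By strong approximation \cite{Pr1}, $\bG$ is the restricted product of the groups $G(K_v)$, $v\notin S$, and $\bGa=\prod_{v\notin S}G(O_v)$. Thus $\bG=G_\cA\times G^\cA$, where $G_\cA$ is profinite and the groups $G(K_v)$, $v\notin S\cup\cA$, generate a dense subgroup of $G^\cA$.
\item[(F2)] If $v\notin\cA$ then $G(K_v)$ is not compact, its proper normal subgroups are finite \cite{Ti,PRag}, and its proper open subgroups are compact \cite{Pr2}.
\item[(F3)] If $p$ is odd, (MP) holds and $C$ is central in $\hG$, then $C$ is finite. This is the finiteness of the metaplectic kernel \cite{PR1}; see also \cite{PR2}.
\end{itemize}

For a finite group $T$, let $k(T)$ be the number of conjugacy classes and $\kappa(T)$ the number of $\Aut(T)$-orbits on $T$. The first lemma is a version of \cite[Proposition~2.5]{KLS1} and \cite[Proposition~4.3]{KLS2}.

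\begin{lemma}\label{powers}
Let $T$ be a nonabelian finite simple group. If $N>k(T)^r$ then $d_I(T^N)>r$. If $N\le\kappa(T)^r$ then $d_I(T^N)\le r+2$.
\end{lemma}

\begin{proof}
Write elements of $T^N$ as the rows of a matrix. If there are $r$ rows and $N>k(T)^r$, then two columns determine the same sequence of conjugacy classes. After conjugating the rows we may assume that these columns are equal, and then the rows lie in a proper subgroup.

If $N\le\kappa(T)^r$, choose $r$ rows whose columns determine distinct sequences of $\Aut(T)$-orbits. Add two constant rows whose entries invariably generate $T$ \cite[Theorem~1.3]{KLS1}. However the rows are conjugated, each column generates $T$ and no automorphism of $T$ takes one column to another. Hence the rows generate $T^N$ \cite[Proposition~6]{KL}.
\end{proof}

\begin{lemma}\label{Clifford}
If $\Lambda$ is an open normal subgroup of index at most $m$ in a profinite group $H$, then $R_{mt}(H)\ge R_t(\Lambda)/m$ for all $t$.
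\end{lemma}

\begin{proof}
An irreducible character of $\Lambda$ of degree at most $t$ lies under an irreducible character of $H$ of degree at most $mt$. By Clifford's Theorem, each of the latter lies over at most $m$ of the former.
\end{proof}

The next lemma holds for every prime $\ell$, but the case that matters most is $\ell=p$.

\begin{lemma}\label{doubling}
Let $A$ be a group of finite exponent whose conjugacy classes are finite. Suppose that $A$ is the union of subgroups $A_0<A_1<\cdots$, each proper and of finite index in the next. Let $V$ be an $\F_\ell A$-module such that the stabilizer of each nonzero vector lies in some $A_r$. Then, for each nonzero $w\in V$,
$$\frac{\dim\F_\ell[A_r]w}{r}\to\infty\qquad\text{as }r\to\infty.$$
\end{lemma}

\begin{proof}
For a subgroup $B$ of finite index in $A$ and a nonzero $w\in V$, put
$$\gamma(B,w)=\liminf_{r\to\infty}\frac{\dim\F_\ell[B\cap A_r]w}{r}.$$
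Let $\gamma\in[0,\infty]$ be the infimum of all these numbers. We must show that $\gamma=\infty$.

If the stabilizer of $w$ lies in $A_s$, then for $r\ge s$ the orbit of $w$ under $B\cap A_r$ has size at least
$$|B\cap A_r:B\cap A_s|\ge 2^{r-s}/|A:B|.$$
Hence $\gamma\ge1/\log_2\ell>0$. It therefore suffices to prove that {\em $\gamma(B,w)\ge2\gamma$ for all $B$ and $w$.}

Let $e$ be the exponent of $A$. Put $x_0=1$, and choose commuting elements $x_1,\dots,x_e\in B$ in turn as follows. Given $x_0,\dots,x_{i-1}$, take $t$ such that $A_t$ contains these elements and the stabilizer of $w$. Their centralizer in $B$ has finite index in $A$, whereas $A_t$ has infinite index. So this centralizer contains an element $x_i\notin A_t$. For $j<i$ we have $x_j^{-1}x_i\notin A_t$, and hence $x_iw\ne x_jw$.

Let $E=\langle x_1,\dots,x_e\rangle$, and let $I$ be the annihilator of $w$ in the commutative ring $\F_\ell[E]$. The equation $X^e=1$ has at least $e+1$ solutions in $\F_\ell[E]/I$, so this ring is not an integral domain. Thus there are $\alpha,\beta\in\F_\ell[E]$ with
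$$\alpha w\ne0,\qquad \beta w\ne0,\qquad \alpha\beta w=0.$$

The group $B'=C_B(E)$ contains $E$ and has finite index in $A$. Let $r$ be so large that $E\le A_r$, and put $W=\F_\ell[B'\cap A_r]w$. Since $\alpha$ commutes with $B'$, it maps $W$ onto $\F_\ell[B'\cap A_r]\alpha w$, and it annihilates the subspace $\F_\ell[B'\cap A_r]\beta w$ of $W$. Comparing dimensions gives
$$\gamma(B,w)\ge\gamma(B',w)\ge\gamma(B',\alpha w)+\gamma(B',\beta w)\ge2\gamma.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{large quotients}}\label{sec large}

Let $\mathcal D$ be the set of open subgroups of $C$ that are normal in $\hG$. Whenever $D\in\mathcal D$ has been chosen we write
$$L=\hG/D,\qquad Z=C/D,$$
and we also use $\pi$ for the map $L\to\bG$, whose kernel is the finite group $Z$.

\begin{lemma}\label{smallest}
Let $D\in\mathcal D$, and let $H$ be either $G^\cA$ or $G(K_v)$ for some $v\notin S\cup\cA$. Then the preimage of $H$ in $L$ has a smallest open subgroup of finite index, and this subgroup maps onto $H$.
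\end{lemma}

\begin{proof}
By (F1) and (F2), $H$ has no proper open subgroup of finite index. Hence every open subgroup of finite index in the preimage maps onto $H$, and so has index at most $|Z|$. One of largest index is contained in all the others.
\end{proof}

We first locate a simple section of $C$ having infinitely many conjugates. Arguments of this type are familiar from the centrality criteria in \cite{PlR,PR3}.

\begin{proposition}\label{section}
Assume {\rm(MP)}. If $C$ is not central in $\hG$, then some $D\in\mathcal D$ has a maximal open normal subgroup $M$ whose normalizer has infinite index in $\hG$.
\end{proposition}

\begin{proof}
Suppose that all of these normalizers have finite index. We show that $C$ is central.

First, {\em each open normal subgroup $N$ of $C$ contains a member of $\mathcal D$.} Choose $D\in\mathcal D$ with $|D:D\cap N|$ minimal. If $D\not\le N$, let $M$ be a maximal normal subgroup of $D$ containing $D\cap N$. The intersection $D'$ of the finitely many $\hG$-conjugates of $M$ lies in $\mathcal D$, and
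$$|D':D'\cap N|\le|M:D\cap N|<|D:D\cap N|,$$
a contradiction.

It remains to show that $Z$ is central in $L$ for each $D\in\mathcal D$. Let $L'$ be the preimage of $G^\cA$ in $L$, and let $L''$ be its smallest open subgroup of finite index. Then $L''$ is closed and normal in $L$. The group $L/L''$ is profinite, since $L'/L''$ is finite and $L/L'\cong G_\cA$.

Let $Q$ be an open normal subgroup of finite index in $L$. By (MP) there is an open normal subgroup of $G_\cA$ whose preimage $W$ in $L$ contains exactly the same elements of $G(K)$ as $Q$ does. Both $W$ and $Q$ are open and closed, and $G(K)$ is dense, so $Q=W\ge L'$. Since $L''$ is an intersection of such subgroups $Q$, we obtain $L''=L'$.

Thus every homomorphism from $L'$ to a finite group is trivial. In particular, $L'$ centralizes $Z$. If $x\in L$ and $\pi(x)\in G_\cA$, then $y\mapsto[x,y]$ is a homomorphism $L'\to Z$. It is trivial, so $x$ centralizes $L'$ and hence $Z$. These elements $x$ generate $L$ together with $L'$. Therefore $Z$ is central in $L$.
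\end{proof}

\para{Choice of a place.}
From now on let $D$ and $M$ be as in Proposition~\ref{section}. Put $T=D/M$, and let $f\colon D\to T$ be the natural map. Choose an open normal subgroup $O$ of $\hGa$ with $O\cap C\le M$. Then $f$ extends to a homomorphism
$$\tilde f\colon OD\to T$$
that is trivial on $O$. The normalizer $J$ of $M$ in $\hG$ contains $OD$, and so is open.

If $\pi(J)$ contained $G(K_v)$ for every $v\notin S\cup\cA$, then by (F1) it would contain $G^\cA$ and have finite index in $\bG$. Since $J\ge D$, the index of $J$ in $\hG$ would also be finite. So by (F2) we can fix $v\notin S\cup\cA$ such that
\begin{equation}\label{compact}
\pi(J)\cap G(K_v)\ \text{ is compact.}
\end{equation}

Take a root $\theta$ of $G$ relative to a maximal $K_v$-split torus such that $2\theta$ is not a root. The $K_v$-points of its root group form a closed subgroup $U$ of $G(K_v)$. This subgroup is a nonzero $K_v$-vector space on which the torus acts through $\theta$ \cite{BT}. Choose a $K_v$-point $a$ of the torus with $|\theta(a)|_v>1$ and an $O_v$-lattice $U_0$ in $U$, and put
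$$U_r=a^rU_0a^{-r}.$$
The $U_r$ form an increasing sequence of compact open subgroups of $U$ with union $U$, and $|U_{r+1}:U_r|\ge p$. Each compact subgroup of $U$ lies in one of them.

For $g\in\hG$ define $f^g\colon D\to T$ by $f^g(x)=f(g^{-1}xg)$.

\begin{lemma}\label{extend}
There are a constant $c$ and open normal subgroups $\Lambda_r\ge D$ of $\hGa$, $r\ge1$, such that $|\hGa:\Lambda_r|\le c^r$ and $f^g$ extends to a homomorphism $\Lambda_r\to T$ whenever $\pi(g)\in U_r$.
\end{lemma}

\begin{proof}
The subgroup $Y=OD/D$ is open in $L$ and normal in $\hGa/D$. Since $Y\cap Z=1$, the map $\pi$ sends $Y$ isomorphically onto an open subgroup of $\bGa$. Let $\Sigma$ be the preimage in $L$ of $U_0\cup\{a,a^{-1}\}$. This set is compact, so there is a neighborhood $Y_0\subseteq Y$ of $1$ with $y^{-1}Y_0y\subseteq Y$ for all $y\in\Sigma$.

Let $X_v(m)$ be the $m$th principal congruence subgroup of $G(O_v)$. For an open normal subgroup $X'$ of $\prod_{w\notin S\cup\{v\}}G(O_w)$, put
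$$X(m)=X_v(m)\times X',\qquad Y(m)=Y\cap\pi^{-1}(X(m)).$$
Choose $X'$ and $m_0\ge1$ such that $X(m_0)\le\pi(Y)$ and $Y(m_0)\subseteq Y_0$.

The elements of $\pi(\Sigma)$ centralize $X'$, and their matrix entries and those of their inverses are bounded. Hence there is an integer $b\ge0$ such that $z^{-1}X(m+b)z\le X(m)$ for all $z\in\pi(\Sigma)$ and $m\ge1$. By the choice of $Y_0$,
\begin{equation}\label{step}
y^{-1}Y(m+b)y\le Y(m)\qquad\text{for all }y\in\Sigma,\ m\ge m_0.
\end{equation}

Put $m_r=m_0+(2r+1)b$, and let $\Lambda_r$ be the preimage of $Y(m_r)$ in $\hGa$. It is open and normal, of index $|Z|\,|\bGa:X(m_r)|$. Since $|X_v(m):X_v(m+1)|\le q_v^{d^2}$, where $q_v$ is the order of the residue field, this index is at most $c^r$ for a suitable $c$.

If $\pi(g)\in U_r$ then $gD$ is a product of $2r+1$ elements of $\Sigma$. Repeated use of \eqref{step} gives $g^{-1}\Lambda_rg\le OD$. Thus $x\mapsto\tilde f(g^{-1}xg)$ is the required extension.
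\end{proof}

We now count how many of these extensions are independent.

\para{The case of nonabelian $T$.}
By \eqref{compact}, $U\cap\pi(J)\le U_s$ for some $s$. For $r\ge s$ there are therefore at least $|U_r:U_s|\ge p^{r-s}$ distinct subgroups $\ker f^g=gMg^{-1}$ with $\pi(g)\in U_r$. Distinct normal subgroups with nonabelian simple quotients give a surjection onto the product of these quotients. So the corresponding extensions map $D$, and hence $\Lambda_r$, onto $T^{N_r}$ with $N_r\ge p^{r-s}$. For $r<s$ we use $f$ alone. After increasing $c$ we have $N_r\ge p^r/c$ for all $r$.

\para{The case of abelian $T$.}
Identify $T$ with $\F_\ell$. The group $L$ acts on $V=\mathrm{Hom}(D,\F_\ell)$. Stabilizers are open, since each member of $V$ extends to an open subgroup of $\hG$ just as $f$ does.

Let $L_v$ be the preimage of $G(K_v)$ in $L$, and let $L_v^0$ be its smallest open subgroup of finite index. The subspace $V_0$ of vectors fixed by $L_v^0$ is $L_v$-invariant, and $f\notin V_0$ by \eqref{compact}.

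We claim that {\em each nonzero vector of $V/V_0$ has compact stabilizer in $L_v$.} Suppose that the stabilizer of $w+V_0$ is not compact. It is open, so by (F2) it maps onto $G(K_v)$. It then has finite index, and so contains $L_v^0$. Consequently $y\mapsto yw-w$ is a homomorphism from $L_v^0$ to the discrete group $V_0$. The image of its kernel in $G(K_v)$ is open and normal, and hence is all of $G(K_v)$ by (F2). Thus the kernel has finite index and must equal $L_v^0$. This means that $w\in V_0$, proving the claim.

Let $A$ and $A_r$ be the preimages of $U$ and $U_r$ in $L$. Since $U$ is abelian of exponent $p$, the exponent of $A$ divides $p|Z|$ and its conjugacy classes have size at most $|Z|$. By the claim, the stabilizer in $A$ of any nonzero vector of $V/V_0$ lies in some $A_r$. Apply Lemma~\ref{doubling} to $f+V_0$. It follows that the span of
$$\{f^g\mid \pi(g)\in U_r\}$$
in $V$ has dimension $N_r$ with $N_r/r\to\infty$. (This dimension is finite because $A_r$ is compact and stabilizers are open.) Choose $N_r$ linearly independent members of this set. Their extensions map $D$, and hence $\Lambda_r$, onto $\F_\ell^{N_r}$.

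This proves Theorem~\ref{large quotients}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec main}

\para{Each of (b) and (c) implies (a).}
Suppose that $C$ is infinite. By (F3) it is not central. Let $T$, $c$, $\Lambda_r$ and $N_r$ be given by Theorem~\ref{large quotients}, where we may assume that $c$ is an integer greater than $1$.

If $T$ has prime order $\ell$, then $\Lambda_r$ has an abelian quotient of order $\ell^{N_r}$. Since $N_r/r\to\infty$, this eventually exceeds any fixed power of $c^r$, so (c) fails. By Lemma~\ref{Clifford},
$$R_{c^r}(\hGa)\ge \ell^{N_r}/c^r,$$
so (b) fails as well.

If $T$ is nonabelian, then $d_I(T^{N_r})\to\infty$ by Lemma~\ref{powers}, so again (c) fails. Fix a nontrivial irreducible character of $T$, of degree $t$. Place it in $r$ of the $N_r$ coordinates, and place the trivial character in the others. For large $r$ this gives $\binom{N_r}{r}\ge(N_r/r)^r$ irreducible characters of $\Lambda_r$ of degree $t^r$. By Lemma~\ref{Clifford},
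$$R_{(ct)^r}(\hGa)\ge\Big(\frac{p^r}{c^2r}\Big)^r\ge p^{r^2/2}$$
for all large $r$. Hence (b) fails.

\para{Condition (a) implies (b) and (c).}
Assume that $C$ is finite. Then (b) holds by \cite{LM}. If $\Lambda$ is an open normal subgroup of index $m$, then $R_1(\Lambda)\le mR_m(\hGa)$ by Lemma~\ref{Clifford}. This gives the bound on abelian quotients in (c).

For the other half of (c) we follow the proof of \cite[Theorem~4.5]{KLS2}. Each $G(O_v)$ is virtually pro-$p$, and so has finitely many nonabelian composition factors. For almost all $v$ it has exactly one, a group $T_v$ of Lie type over the residue field $\F_{q_v}$. These groups have bounded rank, so $k(T_v)\ge q_v/c_1$ and $|\Out(T_v)|\le c_1\log q_v$ for a constant $c_1$. Hence
$$\kappa(T_v)\ge k(T_v)/|\Out(T_v)|\ge q_v^{1/2}$$
for almost all $v$.

There are $O(x)$ places with $q_v\le x$. Since $C$ is finite, a nonabelian simple group $T$ therefore occurs $O(\kappa(T)^2)$ times as a composition factor of $\hGa$, with an implied constant independent of $T$. As $\kappa(T)\ge2$, this multiplicity is at most $\kappa(T)^{c_2}$ for a fixed integer $c_2$. If an open normal subgroup maps onto $T^N$, then $N\le\kappa(T)^{c_2}$, and Lemma~\ref{powers} gives $d_I(T^N)\le c_2+2$.\qed

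\section{Finite invariable generation}\label{sec FIG}

The pigeonhole argument of \cite[Proposition~2.5]{KLS1} can be carried through a finite extension. The following extends \cite[Theorem~1.5]{KLS2}, which deals with Fuchsian groups.

\begin{proposition}\label{free}
If a group has a subgroup of finite index that maps onto a nonabelian free group, then its profinite completion $H$ is not FIG.
\end{proposition}

\begin{proof}
After passing to a normal core, we obtain an open normal subgroup $\Lambda$ of $H$, of index $m$ say, that maps onto every $2$-generated finite group. Let $g_1,\dots,g_r\in H$, and let $n$ be large. There is a $2$-generated power of the alternating group $A_n$ with at least $n!/8$ factors \cite[Example~2]{KL}. Hence $\Lambda$ has at least $n!/8$ open normal subgroups with quotient $A_n$. They fall into at least $n!/(8m)$ orbits under conjugation by $H$.

Consider one such orbit, of size $s\le m$. The quotient of $\Lambda$ by the intersection of its members is $A_n^s$. Conjugation gives a homomorphism
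$$\Phi\colon H\to\Aut(A_n^s)=S_n\wr S_s$$
with $\Phi(\Lambda)=A_n^s$. Within a coset of $A_n^s$, an element of $S_n\wr S_s$ is determined up to $A_n^s$-conjugacy by the $A_n$-classes of its cycle products. Thus $A_n^s$ has at most $s!\,2^s(2k(S_n))^s$ orbits on $S_n\wr S_s$ under conjugation.

Since $k(S_n)=e^{O(\sqrt n)}$, there are only $e^{O(\sqrt n)}$ possibilities for $s$ together with the $A_n^s$-classes of $\Phi(g_1),\dots,\Phi(g_r)$. For large $n$, two different orbits give homomorphisms $\Phi$ and $\Phi'$ with the same data. The $2s$ normal subgroups involved are distinct, so $(\Phi,\Phi')$ maps $\Lambda$ onto $A_n^s\times A_n^s$. Each $g_i$ therefore has a $\Lambda$-conjugate in the proper closed subgroup
$$\{h\in H\mid\Phi(h)=\Phi'(h)\}.$$
Hence $g_1,\dots,g_r$ do not invariably generate $H$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{FIG}.}
If $\Gamma$ has the CSP then $\hGa$ is FIG, by \cite[Theorem~1.4]{KLS2}.

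Suppose that the $S$-rank is $1$. Then $\Gamma$ is a lattice in a group of rank one over a nonarchimedean local field. By \cite{Lu1}, it has a subgroup of finite index that maps onto a nonabelian free group. Proposition~\ref{free} shows that $\hGa$ is not FIG, so neither property holds.

Otherwise $G$ is $K$-isotropic of $S$-rank at least $2$. Then $\Gamma$ has the CSP by the theorems of Raghunathan \cite{Ra1,Ra2} (see \cite{PR2}), so both properties hold.\qed

\end{document}
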